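\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremAFSS}{Theorem AFSS}
\newtheorem*{theoremBMS}{Theorem BMS}
\newtheorem*{theoremIR}{Theorem IR}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\vol}{vol}

\title[Purely periodic rationals]{Purely periodic rationals in all cubic bases and in almost all Pisot unit bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

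\begin{document}

\begin{abstract}
Let $\gamma(\beta)$ be the length of the longest interval starting at $0$ in which every rational number has a purely periodic $\beta$-expansion. Adamczewski, Frougny, Siegel and Steiner proved that a cubic number has $\gamma(\beta)>0$ exactly when it is a Pisot unit with the finiteness property (F), and that $\gamma(\beta)$ is then irrational provided $\Q(\beta)$ is not totally real. We remove this proviso. We also prove that, in every degree $d\ge3$, both statements hold for all Pisot units outside a set of density zero, and we determine the density of the Pisot units with $\gamma(\beta)>0$.
\end{abstract}

\maketitle

\section{Introduction}

In an integer base, the denominator of a fraction decides whether its expansion is purely periodic, and fractions of both kinds occur in every subinterval of $(0,1)$. In an algebraic base, the size of the fraction can matter instead. With the golden ratio as base, for instance, all rationals in $(0,1)$ are purely periodic \cite{Sch}, whereas with its square none is \cite{HI}.

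For $\beta>1$, the $\beta$-expansion of $x\in[0,1)$ is the sequence $(\lfloor\beta T^kx\rfloor)_{k\ge0}$, where $Tx=\beta x\bmod 1$. We call $x$ \emph{purely periodic} if this sequence is, and we put
$$
\gamma(\beta)=\sup\{c\in[0,1) : \text{every rational in $[0,c]$ is purely periodic}\}.
$$
If $\gamma(\beta)>0$, then $\beta$ is a Pisot unit \cite[Proposition 2.1]{AFSS}. A sufficient condition involves the property, due to Frougny and Solomyak \cite{FS},
$$
{\rm(F)}:\quad\text{all elements of $\Z[1/\beta]\cap[0,1)$ have a finite $\beta$-expansion.}
$$

\begin{theoremA}[Akiyama \cite{Ak98}]
A Pisot unit with {\rm(F)} has $\gamma(\beta)>0$.
\end{theoremA}

In degree $2$ the converse holds, and $\gamma(\beta)$ is $0$ or $1$ \cite{Sch,HI}. Degree $3$ was studied by Adamczewski, Frougny, Siegel and Steiner.

\begin{theoremAFSS}[\cite{AFSS}]
A cubic number $\beta>1$ has $\gamma(\beta)>0$ if and only if it is a Pisot unit with {\rm(F)}. If in addition $\Q(\beta)$ is not totally real, then $\gamma(\beta)$ is irrational.
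\end{theoremAFSS}

The later papers \cite{MS,HeSt} compute a variant of $\gamma$ for quadratic non-units. Here we stay with units. The irrationality statement above leaves out most cubic cases. Indeed, the cubic units with (F) and trace $A\ge1$ are given by the polynomials $X^3-AX^2-BX-1$ with $-1\le B\le A+1$ \cite{Ak00}, and only $O(\sqrt A)$ of these have non-real roots. Our first result covers all of them.

\begin{theorem}\label{th1}
If $\beta>1$ is a cubic number and $\gamma(\beta)>0$, then $\gamma(\beta)$ is irrational.
\end{theorem}

The second result extends both parts of Theorem AFSS to almost all Pisot units of any degree. Let $\cP_d(n)$ be the set of Pisot units of degree $d$ and trace $n$. Its cardinality is asymptotic to a positive multiple of $n^{d-2}$.

\begin{theorem}\label{th2}
Let $d\ge3$. As $n\to\infty$, all but $o(n^{d-2})$ elements $\beta$ of $\cP_d(n)$ obey the following dichotomy: either $\beta$ has {\rm(F)} and $\gamma(\beta)$ is irrational, or $\beta$ does not have {\rm(F)} and $\gamma(\beta)=0$.
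\end{theorem}

Both alternatives have positive density. Let $\cE_m\subset\R^m$ be the set of real polynomials $h=X^m+h_{m-1}X^{m-1}+\dots+h_0$ with all roots in the open unit disc. Let $\cD^0_m$ be the set of $h\in\cE_m$ for which no nonzero periodic integer sequence satisfies
$$
0\le w_{j-m}+h_{m-1}w_{j-m+1}+\dots+h_0w_j<1\qquad(j\in\Z).
$$
These are the contracting shift radix systems with the finiteness property \cite{SRS1}.

\begin{theorem}\label{th3}
Let $d\ge3$. The proportion of $\beta\in\cP_d(n)$ with $\gamma(\beta)>0$ tends to the positive limit $\vol(\cD^0_{d-2})/(2\vol(\cE_{d-2}))$.
\end{theorem}

The proofs apply to more numbers than $\gamma(\beta)$. For the bases of Theorems \ref{th1} and \ref{th2}, they give the irrationality of every endpoint in $(0,1)$ of a maximal interval in which all rationals, or none, are purely periodic. We do not prove transcendence. Nor do we obtain a rate in Theorem \ref{th2}, or claim that its exceptional set is empty.

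As in \cite{AFSS}, we study how the line of rational points meets the tiles of Thurston's tiling, and we use the self-affinity of a tile around a rational point. In \cite{AFSS} the tile spirals around such a point, because the conjugates of $\beta$ rotate the plane. There is no such rotation when the smallest conjugate is real, and this is the typical case. We use instead that the tiles overlap heavily once the most contracted direction is projected away, as happens for the blenders of Bonatti and D\'iaz \cite{BD}. The overlap lets us change digits without moving the projection. This fails only near the boundary of the projection, and an integrality condition keeps rational points away from there.

\section{Pasts and tiles}

From now on $\beta$ is a Pisot unit of degree $d\ge3$, with minimal polynomial
$$
f=X^d-A_1X^{d-1}-\dots-A_d=(X-\beta)g,\qquad g=X^{d-1}+r_{d-2}X^{d-2}+\dots+r_0 .
$$
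We have $r_0=A_d/\beta$, and $1,r_{d-2},\dots,r_0$ is a basis of $\Z[\beta]=\Z[1/\beta]$. By a \emph{conjugate} we mean a root of $g$. Let $K$ be the product of one copy of $\R$ for each real conjugate and one copy of $\mathbb C$ for each non-real pair, and let $\Xi:\Q(\beta)\to K$ be the corresponding embedding. We write $\one=\Xi(1)$, and $\beta z$ for the coordinatewise product $\Xi(\beta)z$.

\begin{definition}
A \emph{past} of $v\in[0,1)$ is a sequence $(a_j)_{j\ge0}$ of non-negative integers such that the \emph{states} $v_0=v$, $v_{j+1}=(v_j+a_j)/\beta$ all lie in $[0,1)$. Its \emph{sum} is $\sum_ja_j\beta^j\one\in K$. The tile $\cR(v)$ is the set of sums of the pasts of $v$.
\end{definition}

Put $N=\lfloor\beta\rfloor-1$. The digits $0,\dots,N$ are allowed at every state. If $a_0\cdots a_{n-1}$ begins a past of $v$, then $\sum_{j<n}a_j\beta^j\one+\beta^n\cR(v_n)\subset\cR(v)$.

We rely on two known results. In the first, (i) and (ii) are classical; see \cite[Theorem 1 and its proof]{MS}. Statement (iii) is equivalent to the weak finiteness property \cite[Theorem 4]{MS}, which Barge \cite{Ba} proved for all Pisot numbers.

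\begin{theoremBMS}
{\rm(i)} There is a finite partition of $[0,1)$ into intervals $[c,c')$ with endpoints in $\Z[\beta]$, on each of which the set of pasts is constant.

{\rm(ii)} Each $\cR(v)$ is compact and is the closure of its interior.

{\rm(iii)} The sets $\Xi(y)+\cR(y)$, $y\in\Z[\beta]\cap[0,1)$, cover $K$ and have disjoint interiors.
\end{theoremBMS}

\begin{theoremIR}[Ito and Rao \cite{IR}]
A number $x\in\Q(\beta)\cap[0,1)$ is purely periodic if and only if $-\Xi(x)\in\cR(x)$.
\end{theoremIR}

In particular, if $\beta$ has a positive conjugate, no rational in $(0,1)$ is purely periodic. Then $\gamma(\beta)=0$, and (F) fails by Theorem A.

\begin{lemma}\label{lem:crit}
Let $x\in[0,1)$ be rational, and let $y$ range over the nonzero elements of $\Z[\beta]$ with $0\le x+y<1$. If $-\Xi(x+y)\in\Int\cR(x+y)$ for some $y$, then $x$ is not purely periodic. If $x$ is not purely periodic, then $-\Xi(x+y)\in\cR(x+y)$ for some $y$.
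\end{lemma}

\begin{proof}
For a real number $x$, consider the sets $\Xi(y)+\cR(x+y)$ with $y\in\Z[\beta]\cap[-x,1-x)$. If $x\in\Z[\beta]$, they form a translate of the tiling in (iii). Only finitely many $y$ are relevant in a bounded part of $K$, and by (i) the corresponding sets do not change when $x$ increases slightly. As $\Z[\beta]$ is dense in $\R$, the sets therefore cover $K$ and have disjoint interiors for every $x$. By (ii), an interior point of one of them lies in no other. It remains to apply Theorem IR.
\end{proof}

We let $X$ act on two-sided sequences by $(Xw)_j=w_{j-1}$. A polynomial without roots on the unit circle acts bijectively on periodic sequences. Given a purely periodic past $(a_j)$ of $v$, we extend it periodically to $\Z$ and define periodic sequences $u$ and $w$ by
\begin{equation}\label{eq:uw}
\beta u_{j+1}=u_j+a_j,\qquad g(X)w=u,\qquad\text{so that}\quad -f(X)w=Xa .
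\end{equation}
The sequence $w$ is the one used in the theory of shift radix systems \cite{SRS1}.

\begin{lemma}\label{lem:w}
We have $u_j\in[0,1]$, and the sum of the past is $-\Xi(u_0)$. This sum lies in $\Xi(\Q+\Z[\beta])$ if and only if $w_{2-d},\dots,w_0$ are integers.
\end{lemma}

\begin{proof}
The first claim holds because $v_j-u_j\to0$. For the second, apply $\Xi$ to $\beta^nu_n=u_0+\sum_{j<n}a_j\beta^j$ and let $n\to\infty$. Finally, $w$ is rational by the last equation in \eqref{eq:uw}, and $u_0=w_{1-d}+r_{d-2}w_{2-d}+\dots+r_0w_0$.
\end{proof}

\section{The oscillation property}

The following property takes over the role of the spiral points of \cite{AFSS}.

\begin{definition}
We say that $\beta$ has property {\rm(O)} if, for all $v\in[0,1)$, $z\in\cR(v)\cap\Xi(\Q+\Z[\beta])$ and $\delta>0$, both segments $z+(0,\delta)\one$ and $z-(0,\delta)\one$ meet $\Int\cR(v)$.
\end{definition}

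The next lemma is a variant of the periodicity argument in \cite[Sections 5 and 6]{AFSS}.

\begin{lemma}\label{lem:self}
Let $z\in\cR(v)\cap\Xi(\Q+\Z[\beta])$. There are integers $n\ge0$ and $P\ge1$, a state $v'$, and a purely periodic past of $v'$ with sum $z'\in\Xi(\Q+\Z[\beta])$, such that
$$
z+\beta^{n+kP}(\cR(v')-z')\subset\cR(v)\qquad(k\ge0).
$$
\end{lemma}

\begin{proof}
Let $z=\Xi(\xi)$ be the sum of the past $(a_j)$, with $\xi\in q^{-1}\Z+\Z[\beta]$. The numbers $\xi_n=\beta^{-n}(\xi-\sum_{j<n}a_j\beta^j)$ lie in $q^{-1}\Z[\beta]$ and are bounded in all embeddings, so they take finitely many values. If $\beta^n\equiv1\pmod{q\Z[\beta]}$, then $\xi_n\in\xi+\Z[\beta]$. Among these indices choose $n<n+P$ such that $\xi_n=\xi_{n+P}$ and such that $v_n$ and $v_{n+P}$ have the same pasts. Put $v'=v_n$ and $z'=\Xi(\xi_n)$.

Prefixing the word $a_n\cdots a_{n+P-1}$ to a past of $v'$ gives a past of $v'$. On sums, this operation is the map $p\mapsto z'+\beta^P(p-z')$. Hence the periodic repetition of the word is a past of $v'$ with sum $z'$. Prefixing the word $k$ times, and then prefixing $a_0\cdots a_{n-1}$, gives the inclusion.
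\end{proof}

Suppose now, until the end of Section \ref{sec:vert}, that $\beta$ has a real conjugate $\eps$ of smaller modulus than all the others. Write $K=K'\times\R$, where the last coordinate belongs to $\eps$ and is called the \emph{height}. Let $\pi:K\to K'$ be the projection, and call its fibres \emph{vertical lines}. Consider the following condition.

\medskip
\noindent(V): \emph{if a purely periodic past of $v$ has its sum $z$ in $\Xi(\Q+\Z[\beta])$, then the vertical line through $z$ meets $\Int\cR(v)$ both above and below $z$.}

\begin{lemma}\label{lem:VO}
Condition {\rm(V)} implies {\rm(O)}.
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{lem:self}, the open set $U=\Int\cR(v')-z'$ contains points $(0,t)$ with $t$ of either sign. For $s_k=t\eps^{n+kP}$ we have $s_k\to0$ and $\beta^{-n-kP}s_k\one\to(0,t)$. Hence $z+s_k\one\in\Int\cR(v)$ for large $k$. The two signs of $t$ give the two signs of $s_k$.
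\end{proof}

\section{Interior points on vertical lines}\label{sec:vert}

Put $D=\lfloor\beta|\eps|\rfloor$. Multiplication by $\beta^{-1}$ expands volumes in $K'$ by the factor $\beta|\eps|<D+1$. The next lemma turns room in the digits into interior points. The first half of its proof is a multidimensional version of an argument of Drobot \cite{Dr}.

\begin{lemma}\label{lem:int}
Let $z$ be the sum of a past of $v$ with $D\le a_j\le N-D$ for all large $j$. Then $z$ is a limit of points of $\Int\cR(v)$ on the vertical line through $z$.
\end{lemma}

\begin{proof}
Let $Y_k\subset K'$ be the closure of the set of finite sums $\sum_{i\ge k}e_i\pi(\beta^{-i}\one)$ with integers $|e_i|\le D$. We first show that $Y_1=K'$.

We have $Y_{k+1}=\beta^{-1}Y_k\subset Y_k$. Put $G=\bigcap_kY_k$. Adding sums with disjoint supports shows that $Y_k+G\subset Y_k$. So $G$ is a closed subgroup with $\beta G=G$. Every element of $G$ is mapped by a power of $\beta$ into the identity component, hence $G$ is a linear subspace. Since the conjugates are distinct, $G$ is a product of some of the factors of $K'$. Let $G'$ be the product of the other factors, and suppose that $G'\ne0$.

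The $(D+1)^n$ numbers $\sum_{i=1}^ne_i\beta^{-i}$ with $0\le e_i\le D$ are distinct, because $D\le N$ makes these sums $\beta$-expansions. Their images in $K'$ lie in a box of volume $O((\beta|\eps|)^n)$. Taking differences, we find points of $Y_1$ that tend to $0$ and have no zero coordinate. Their components $q_n$ in $G'$ are nonzero, tend to $0$, and lie in $Y_1+G=Y_1$. Let $k_n$ be the least integer $k\ge0$ with $\|\beta^{-k}q_n\|\ge1$. Then $k_n\to\infty$, and the bounded sequence $\beta^{-k_n}q_n\in Y_{k_n+1}$ accumulates at a nonzero point of $G\cap G'$. This is absurd, so $Y_1=K'$.

By Theorem BMS (i), for large $i$ the set $\beta^i\cR(0)$ is contained in every tile. Thus one open ball $U$ lies in all tiles. By compactness, there is $k$ such that the sets $\pi(U+\sum_{i=1}^ke_i\beta^{-i}\one)$, $|e_i|\le D$, cover the projections of all tiles. For large $n$ we may therefore write
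$$
\pi\Big(\sum_{j\ge0}a_{n+j}\beta^j\one\Big)=\pi\Big(z_n+\sum_{i=1}^ke_i\beta^{-i}\one\Big),\qquad z_n\in U .
$$
Replace $a_{n-i}$ by $a_{n-i}+e_i\in[0,N]$ for $1\le i\le k$. The resulting word $a'_0\cdots a'_{n-1}$ begins a past of $v$. The point $\sum_{j<n}a'_j\beta^j\one+\beta^nz_n$ lies in $\Int\cR(v)$, has the same projection as $z$, and tends to $z$.
\end{proof}

\section{Cubic Pisot units}

\begin{proposition}\label{prop:cubic}
Every cubic Pisot unit without positive conjugates has {\rm(O)}.
\end{proposition}

For a non-real conjugate $\alpha$ this is the argument of \cite{AFSS}. No power $\alpha^k$, $k\ge1$, is real, since otherwise the unit $\beta^k>1$ would be rational. So the open sets $\alpha^{n+kP}(\Int\cR(v')-z')$ of Lemma \ref{lem:self} meet each real half-line for infinitely many $k$.

In the rest of this section the conjugates are $-\lambda$ and $\eps=-\mu$, with $0<\mu<\lambda<1$. Then $f=X^3-AX^2-BX-1$. With $\ell=1/\lambda$, we have
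$$
\beta\mu=\ell,\qquad D=\lfloor\ell\rfloor,\qquad \beta-A=\lambda+\mu,\qquad B+\frac1\beta=\beta(\beta-A)=\ell+\frac1\mu .
$$

\begin{lemma}\label{lem:num}
{\rm(a)} Either $B\le A$ and $N=A-1$, or $B=A+1$ and $N=A$. In the second case, if a past has $a_j=A+1$ with $j\ge2$, then $a_{j-1}=a_{j-2}=0$.

{\rm(b)} Either $(A,B)=(3,4)$, with $\beta=4.048\ldots$, $\lambda=0.692\ldots$, $\mu=0.356\ldots$, or else $A\ge4$, $\beta>5$ and $\mu<3/10$.

{\rm(c)} We have $2\mu+1/\beta<1$, $B>\ell+2$, $N\ge3D$ and $N>\ell+1$.
\end{lemma}

\begin{proof}
(a) We have $B\ge2$, and $f(-1)<0$ gives $B\le A+1$. Since $A<\beta<A+2$, the value of $N$ is read from the sign of $f(A+1)=(A+1)(A+1-B)-1$. If $B=A+1$, then $(\beta+1)(1-\lambda)(1-\mu)=-f(-1)=1$, whence $\beta-A-1=1/(\beta(\beta+1))$. The digit $A+1$ thus requires $v_j<\beta^{-2}$.

(b) The discriminant $A^2B^2+4B^3-4A^3-18AB-27$ is positive, and it decreases with $A$ when $2\le B\le6$. This leaves, for $B\le6$, only the pairs $(3,4)$, $(4,5)$, $(5,5)$ and $(A,6)$ with $5\le A\le8$. Exclude $(3,4)$. Then $A\ge4$ and $\beta>5$. If $A\le11$, then $1000f(-3/10)=300B-90A-1027>0>f(0)$. If $A\ge12$, then $\mu<\beta^{-1/2}<3/10$.

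(c) The first two inequalities follow from (b). If $A\le6$, the list above gives $8f(-1/2)=4B-2A-9>0$, so $\lambda>1/2$ and $3D=3\le N$. If $A\ge7$, then $N\ge6$ and $\beta=\ell/\mu>10D/3$, so again $N\ge3D$. Finally $\ell+1<D+2\le3D$.
\end{proof}

Put $\kappa=A-N\in\{0,1\}$ and $M=A/(1-\lambda^2)$. Let $\kappa(v)=0$ if $v+A<\beta$, and $\kappa(v)=1$ otherwise. Then $\kappa(v)\le\kappa$, and the digits $0,\dots,A-\kappa(v)$ are allowed at the state $v$. Since $1/\beta<\beta-A$, we have $\kappa(v)=0$ after a digit $0$. Define the open interval
$$
I(v)=(-\lambda M,\;M-\kappa(v)).
$$

\begin{lemma}\label{lem:I}
For every $v\in[0,1)$,
$$
I(v)=\bigcup_{e=0}^{A-\kappa(v)}\Big(e-\lambda I\Big(\frac{v+e}\beta\Big)\Big)\qquad\text{and}\qquad I(v)\subset\pi(\Int\cR(v)).
$$
\end{lemma}

\begin{proof}
The intervals in the union have length at least $\lambda N>1$ and right endpoints $e+\lambda^2M$. None starts before $-\lambda M$, and the first one starts there. As $A+\lambda^2M=M$, this proves the equality.

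Let $\Omega$ be the intersection of the finitely many open sets $\pi(\Int\cR(v))$. By Lemma \ref{lem:int}, it contains the set $I_0$ of sums $\sum a_j(-\lambda)^j$ with $D\le a_j\le N-D$. More than $\ell$ digits are available here, so $I_0$ is an interval, and $\lambda|I_0|\ge D/(\ell-1)>1$. Let $J=(p,p')$ be the component of $\Omega$ containing $I_0$.

The set $\bigcup_{e=0}^N(e-\lambda J)$ is an interval in $\Omega$ that contains $I_0$. It therefore lies in $J$, and $p'\ge N-\lambda p$. As the digit $A$ is allowed after $0$, the interval $-\lambda\bigcup_{e=0}^A(e-\lambda J)$ also lies in $\Omega$. It contains $\lambda^2J\subset J$, so it lies in $J$, and $p\le-\lambda A+\lambda^2p$. Hence $p\le-\lambda M$ and $p'\ge M-\kappa$. Finally, if $\kappa(v)<\kappa$, then $\pi(\Int\cR(v))$ also contains $A-\lambda J$, which covers the rest of $I(v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cubic}]
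We verify (V). Let $(a_j)$ be a purely periodic past of $v$ with sum $z\in\Xi(\Q+\Z[\beta])$. Take $\chi_0=1$ if we seek an interior point above $z$, and $\chi_0=-1$ if we seek one below. Put $\chi_j=(-1)^j\chi_0$ and
$$
c_j=\begin{cases}a_j&\text{if }\chi_j=1,\\ A-a_j&\text{if }\chi_j=-1,\end{cases}\qquad\qquad \rho_j=\sum_{i\ge0}c_{j+i}\lambda^i,\qquad L=\frac A{1-\lambda}.
$$
\emph{Raising} $c_j$ means increasing it by $1$. This changes the height by $\chi_0\mu^j$. For all $j$ and $n\ge0$,
\begin{equation}\label{eq:partial}
\sum_{i=0}^nc_{j+i}\lambda^i\ge\kappa-1,\qquad\sum_{i=0}^n(A-c_{j+i})\lambda^i\ge\kappa-1 .
\end{equation}
This is clear if $\kappa=1$. If $\kappa=0$, Lemma \ref{lem:num} (a) shows that a coefficient $-1$ in either sum is preceded, two places earlier, by a coefficient $A$, and that the first two coefficients are not both $-1$. In particular $\kappa-1\le\rho_j\le L+1-\kappa$.

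Let $a'_0\cdots a'_{n-1}$ begin a past of $v$, with states $v'_j$, and define $c'_j$ as above. Define $t$ by $\sum_{j<n}a'_j(-\lambda)^j+(-\lambda)^nt=\pi(z)$. Put $\rho'_n=t+\lambda M$ if $\chi_n=1$, and $\rho'_n=M-t$ if $\chi_n=-1$. Then $\rho'_j=c'_j+\lambda\rho'_{j+1}$, and for the original digits we recover $\rho_n$. Call the word \emph{viable} if $t\in I(v'_n)$, that is, if
\begin{equation}\label{eq:viable}
\rho'_n\in(0,L-\kappa(v'_n))\ \text{ when }\chi_n=1,\qquad \rho'_n\in(\kappa(v'_n),L)\ \text{ when }\chi_n=-1 .
\end{equation}
By Lemma \ref{lem:I}, a viable word has a viable extension by a digit $a'_n\le A-\kappa(v'_n)$. It also yields a point of $\Int\cR(v)$ on the vertical line through $z$, of height $\sum_{j<n}a'_j(-\mu)^j+O(\mu^n)$.

Call $c'_j$ \emph{maximal} if $\chi_j=1$ and $c'_j\ge A-\kappa(v'_j)$, or if $\chi_j=-1$ and $c'_j=A$. A maximal value is at least $N$. Raising a non-maximal $c'_j$ gives a digit in $[0,A-\kappa(v'_j)]$ and lowers $\rho'_{j+1}$ by $\ell>1$. So if $\rho'_{j+1}\le L+1-\kappa$ and the raised word is not viable, then it violates the lower bound in \eqref{eq:viable}, and
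\begin{equation}\label{eq:small}
\rho'_{j+1}\le\ell+\kappa .
\end{equation}

\smallskip
\emph{Step 1. If raising some non-maximal $c_j$ makes $a_0\cdots a_j$ viable, then the required interior point exists.}

Extend the raised word greedily: for $i>j$, take the largest $c'_i$ that keeps the word viable, subject to $a'_i\le A-\kappa(v'_i)$. If $c'_i$ is not maximal, then $\rho'_{i+1}\le\ell+\kappa$ by \eqref{eq:small}, so $c'_{i+1}<\ell+1<N$ is not maximal either. Consider
$$
S_n=\sum_{i=0}^n(c'_{j+i}-c_{j+i})\lambda^i=\lambda^{n+1}(\rho_{j+n+1}-\rho'_{j+n+1}).
$$
We have $S_0=1$. Let $n\ge1$. If $c'_{j+n}$ is not maximal, then $S_n\ge-\lambda^{n+1}(\ell+1)=-(1+\lambda)\lambda^n$. If it is maximal, so are $c'_{j+1},\dots,c'_{j+n}$. Since $A$ is allowed after $0$, they all equal $A$, except that $c'_{j+1}$ may be $A-\kappa$. Then \eqref{eq:partial} gives $S_n\ge1-\lambda>0$. By Abel summation,
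$$
\sum_{i\ge0}(c'_{j+i}-c_{j+i})\mu^i=\Big(1-\frac\mu\lambda\Big)\sum_{n\ge0}S_n\Big(\frac\mu\lambda\Big)^n\ge\Big(1-\frac\mu\lambda\Big)\Big(1-\frac{(1+\lambda)\mu}{1-\mu}\Big)>0,
$$
because $2\mu+\lambda\mu<1$. A long prefix of the new sequence thus gives an interior point on the required side.

\smallskip
\emph{Step 2. Otherwise $0\le\rho_j\le\ell$ for all $j$, possibly after replacing $\chi$ by $-\chi$.}

If all $c_j$ are maximal, then $a_j=0$ whenever $\chi_j=-1$. The other digits are at least $A$, hence equal to $A$ by Lemma \ref{lem:num} (a). Replacing $\chi$ by $-\chi$ then gives $\rho_j=0$ for all $j$.

If some $c_j$ is not maximal, \eqref{eq:small} gives $\rho_{j+1}\le\ell+\kappa$. Hence $c_{j+1}=\rho_{j+1}-\lambda\rho_{j+2}\le\ell+1<N$, and $c_{j+1}$ is not maximal. By induction and periodicity, $\rho_j\le\ell+\kappa$ and $c_j\le\ell+1$ for all $j$, and no $c_j$ with $j\ge0$ is maximal.

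If $\kappa=0$, no $c_j$ equals $A$, so none equals $-1$, and the claim follows. If $\kappa=1$, then $\rho_j\ge0$. Moreover, when $\chi_j=1$, the raised digit $a_j+1\le\ell+2$ is less than $B$, so the next state is less than $B/\beta<\beta-A$. The violated lower bound in \eqref{eq:viable} is therefore $0$ for both signs of $\chi_j$, and $\rho_{j+1}\le\ell$.

\smallskip
\emph{Step 3. The conclusion of Step 2 is impossible.}

Let $w$ be as in \eqref{eq:uw}. By Lemma \ref{lem:w}, $w_{-1}$ and $w_0$ are integers. Let $a^0$ be the sequence of digits corresponding to $c\equiv0$, and let $w^0$ be the $2$-periodic solution of $-f(X)w^0=Xa^0$. Thus
$$
(A+1)w^0_j+(B-1)w^0_{j-1}=a^0_{j-1},\qquad w^0_{-1}+w^0_0=\frac A{A+B}.
$$
Write $w_j=w^0_j-\chi_jp_j$. We have $a_j-a^0_j=\chi_jc_j$, $Xc=(X-\lambda)\rho$ and $-f=(\beta-X)(X+\lambda)(X+\mu)$. It follows that $(\beta+X)(X-\mu)p=\rho$. Put $q=(X-\mu)p$. Then
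$$
q_j=\sum_{k\ge0}(-1)^k\beta^{-k-1}\rho_{j-k},\qquad p_j=\sum_{k\ge0}\mu^kq_{j+1+k}.
$$
So $q_j$ and $(1-\mu)p_j$ lie in $J=\frac{\ell}{\beta^2-1}[-1,\beta]$. Since $p_{-1}-p_0=q_0-(1-\mu)p_0$, we get
$$
\Big|w_{-1}+w_0-\frac A{A+B}\Big|\le|J|=\frac{\mu\beta}{\beta-1}.
$$

Suppose that $(A,B)\ne(3,4)$. The right side is then less than $5\mu/4$, and $A/(A+B)\ge4/9>5\mu/4$. Also $B=A(\lambda+\mu)+(\lambda+\mu)^2-\lambda\mu>2\mu A$, so that $B/(A+B)>2\mu/(1+2\mu)>5\mu/4$. Hence $0<w_{-1}+w_0<1$, a contradiction.

If $(A,B)=(3,4)$, then $p_j\in J/(1-\mu)\subset[-0.15,0.6]$, and $w^0_j=12/7$ when $\chi_j=1$. So one of $w_{-1},w_0$ lies in $(1,2)$, again a contradiction.
\end{proof}

\section{Pisot units of large trace}

Let $m=d-2$. The set $\cE_m$ is open, bounded and connected, and its boundary has measure zero. For $h\in\cE_m$, put $\ee=(1,0,\dots,0)\in\R^m$ and
$$
C_h(x_1,\dots,x_m)=(-h_{m-1}x_1-\dots-h_0x_m,\;x_1,\dots,x_{m-1}).
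$$
For a root $x$ of $h$, the coefficients of $h/(X-x)$ define a linear form $\Lambda_x$ with $\Lambda_xC_h=x\Lambda_x$ and $\Lambda_x\ee=1$. Our model for the projection of a tile is
$$
Z(h)=\Big\{\sum_{k\ge0}u_kC_h^k\ee\;:\;u_k\in[0,1]\Big\}.
$$
This is a compact convex set with non-empty interior, and it depends continuously on $h$.

\begin{definition}
A polynomial $h\in\cE_m$ is \emph{generic} if $h_0,\dots,h_{m-1}$ are algebraically independent over $\Q$, and either $h$ has a positive root or the boundary of $Z(h)$ contains no point of $\Z^m$.
\end{definition}

\begin{lemma}\label{lem:generic}
Almost every $h\in\cE_m$ is generic.
\end{lemma}

\begin{proof}
Let $h$ have algebraically independent coefficients and no positive root, and let $s\in\Z^m\cap\partial Z(h)$. Any $m$ of the vectors $C_h^k\ee$ are linearly independent. Indeed, their determinant is an integer polynomial in the coefficients of $h$. When the roots are distinct and positive, applying the forms $\Lambda_x$ turns it into a nonzero generalized Vandermonde determinant.

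Let $\varphi\ne0$ be a linear form whose maximum on $Z(h)$ is attained at $s$. Put $\sigma_k=1$ if $\varphi(C_h^k\ee)>0$, and $\sigma_k=0$ otherwise. Choose a set $I$ of $m-1$ indices containing every $k$ with $\varphi(C_h^k\ee)=0$. In a representation $s=\sum u_kC_h^k\ee$ we must have $u_k=\sigma_k$ for $k\notin I$. Hence
$$
F_\sigma(h):=\det\Big((C_h^k\ee)_{k\in I},\ \sum_{k\ge0}\sigma_kC_h^k\ee-s\Big)=0 .
$$
The rational function $\sum\varphi(C_h^k\ee)t^k$ is not a polynomial and has no positive pole. By Pringsheim's theorem, $\sigma$ contains infinitely many $1$'s. There are countably many pairs $(s,I)$, so we may fix one.

For every $\sigma\in\{0,1\}^{\mathbb N}$, the function $F_\sigma$ is real analytic on $\cE_m$, and its derivatives are continuous in $(\sigma,h)$. We claim that $F_\sigma\not\equiv0$ if $\sigma$ has infinitely many $1$'s. Take $h$ with distinct roots $x_1,\dots,x_m\in(0,1)$ and apply the forms $\Lambda_{x_i}$. The determinant becomes, as a function of $x_1$,
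$$
\pm\det(x_i^k)_{i\ge2,\,k\in I}\sum_{k\ge0}\sigma_kx_1^k+\text{a polynomial in }x_1 .
$$
The minor is nonzero and the series is not a polynomial, which proves the claim.

Fix such a sequence $\sigma^0$ and a point $h^0\in\cE_m$. Some directional derivative of $F_{\sigma^0}$, of order $\nu\ge0$, is nonzero at $h^0$. The same derivative of $F_\sigma$ is bounded away from $0$ on a neighbourhood $W\times U$ of $(\sigma^0,h^0)$, where $U$ is a ball with closure in $\cE_m$. Countably many such neighbourhoods cover all the pairs $(\sigma,h)$ found above. It thus suffices to show that the set $\mathcal N$ of those $h\in U$ that occur with some $\sigma\in W$ is null.

If $\nu=0$, this set is empty. Otherwise, a function of one variable with $|F^{(\nu)}|\ge c>0$ on an interval satisfies $|F|\le\delta$ on a set of measure $O((\delta/c)^{1/\nu})$; see \cite{CCW}. So
$$
\vol\{h\in U:|F_\sigma(h)|\le\delta\}=O(\delta^{1/\nu})\qquad\text{uniformly in }\sigma\in W .
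$$
If $\sigma$ and $\sigma'$ share their first $n$ terms, then $F_\sigma-F_{\sigma'}=O(\theta^n)$ on $U$, for a fixed $\theta<1$. Moreover, each prefix $\sigma_0\cdots\sigma_{n-1}$ that occurs is the pattern of strict signs of the $n$ polynomials $\varphi(C_h^k\ee)-\tau$, $k<n$, for a small $\tau>0$. These have degree at most $n$ in the $2m+1$ variables $(\varphi,h,\tau)$, so by Warren's theorem \cite{Wa} there are $O(n^{4m+2})$ such patterns. The outer measure of $\mathcal N$ is therefore $O(n^{4m+2}\theta^{n/\nu})$ for every $n$, hence zero.
\end{proof}

\begin{proposition}\label{prop:large}
Let $\bar h\in\cE_m$ be generic. Consider a sequence of Pisot units of degree $m+2$ without positive conjugates, such that $g\to X\bar h$. Then all but finitely many terms have {\rm(O)}.
\end{proposition}

\begin{proof}
Limits and $O$-terms refer to the sequence, whose index we omit. Since $g(0)>0$, we have $A_d=1$ and $r_0=1/\beta$, so $\beta\to\infty$. The roots of $\bar h$ are simple and nonzero. Hence eventually $g=(X-\eps)h$, with $\eps<0$, $\eps\to0$ and $h\to\bar h$. Furthermore $\bar h$ has no positive root, and $\bar h_0>0$. Note that $D\le\beta|\eps|=1/h_0=O(1)$.

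Suppose that (V) fails for infinitely many terms, always on the same side. For each of them take an offending past, with the sequences $u$ and $w$ of \eqref{eq:uw}. The sequences $w=g(X)^{-1}u$ are uniformly bounded. Passing to a subsequence, we may assume that $u_j\to\bar u_j$ and $w_j\to\bar w_j$ for all $j$, and that the integers $w_{-m},\dots,w_0$ are constant. Then
\begin{equation}\label{eq:limit}
\bar u_j=\bar w_{j-m-1}+\bar h_{m-1}\bar w_{j-m}+\dots+\bar h_0\bar w_{j-1}.
\end{equation}
The vectors $\bar s_j=(\bar w_{j-m-1},\dots,\bar w_{j-2})$ are bounded and satisfy $\bar s_j=\bar u_j\ee+C_{\bar h}\bar s_{j+1}$. Thus $\bar s_j\in Z(\bar h)$, and $\bar s_j$ is the limit of $s_j=\sum_ku_{j+k}C_h^k\ee$.

\smallskip
\emph{Claim. Let $\bar s_{j+1}\in\Z^m$. If $\bar u_j<1$, then eventually the vertical line through $z$ contains a point of $\Int\cR(v)$ whose height differs from that of $z$ with sign $(-1)^{j-1}$. If $\bar u_j>0$, the same holds with the opposite sign.}

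By genericity, $\bar s_{j+1}\in\Int Z(\bar h)$. Fix $u^*_j\in(0,1)$ slightly larger than $\bar u_j$ in the first case, and slightly smaller in the second, so that $C_{\bar h}^{-1}(\bar s_j-u^*_j\ee)\in\Int Z(\bar h)$. Restricting the coefficients to $[\eta,1-\eta]$ shrinks $Z(h)$ by the ratio $1-2\eta$ about its centre. So, by convexity and continuity, there is a fixed $\eta>0$ such that eventually
$$
s_j=\sum_{k\ge0}u^*_{j+k}C_h^k\ee,\qquad u^*_i\in[\eta,1-\eta]\quad(i\ge j).
$$
Put $u^*_i=u_i$ for $i<j$, and $a^*_i=\beta u^*_{i+1}-u^*_i$. Applying $\Lambda_x$ gives $\sum_i(u^*_i-u_i)x^i=0$ for each root $x$ of $h$, and hence $\sum_i(a^*_i-a_i)x^i=0$.

We round the real digits $a^*_i$ by means of the polynomial $h$, a device also used by Hare and Sidorov \cite{HaSi}. Put $b_i=0$ for $i<j-1$, and choose $b_i\in[0,1/h_0)$ successively for $i\ge j-1$ so that $a'=a^*+h(X)b$ is an integer sequence. Then $a'_i=a_i$ for $i<j-1$, and $a'_i=a^*_i+O(1)$. Eventually, therefore, $D\le a'_i\le N-D$ for all $i\ge j-1$. We still have $\sum_i(a'_i-a_i)x^i=0$ at the roots of $h$. On the other hand, $|a'_i-a_i|\le\beta$ and $\beta|\eps|=O(1)$, so
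$$
\sum_i(a'_i-a_i)\eps^i=\eps^{j-1}\big(\beta(u^*_j-u_j)+O(1)\big).
$$
Let $P>1-j$ be an even period of $a$. Then $(a'_{i-P})_{i\ge0}$ is a past of $v$. Its sum lies on the vertical line through $z$, strictly on the announced side. Lemma \ref{lem:int} now proves the claim.

\smallskip
As one side is always missed, the claim shows that, for the indices $j$ with $\bar s_{j+1}\in\Z^m$, we have $\bar u_j=0$ for one parity of $j$ and $\bar u_j=1$ for the other. This applies to $j=0$ and $j=1$, so $\{\bar u_0,\bar u_1\}=\{0,1\}$. By \eqref{eq:limit} with $j=1$ and the independence of the coefficients of $\bar h$,
$$
w_{1-m}=\dots=w_0=0,\qquad w_{-m}=\bar u_1 .
$$
Consequently
$$
\bar u_0=\bar w_{-m-1}+\bar h_{m-1}\bar u_1,\qquad \bar u_2=\bar h_0\bar w_1 .
$$
Also $(f(X)w)_1\in\Z$ and $A_d=1$ give $\bar w_1-\bar w_{-m-1}\in\Z$.

Suppose that $\bar u_1=1$. Before passing to the limit we have $u_1=1+w_1/\beta\le1$, so $\bar w_1\le0$. As $\bar u_2\ge0$, we get $\bar w_1=0$. Then $\bar w_{-m-1}$ is an integer and $\bar u_0$ is irrational, a contradiction.

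Suppose that $\bar u_1=0$. Then $\bar w_{-m-1}=\bar u_0=1$, so $\bar w_1\in\Z$ and $\bar s_3\in\Z^m$. It follows that $\bar h_0\bar w_1=\bar u_2=1$, which is impossible since $\bar h_0$ is irrational.

Thus (V) holds eventually, and Lemma \ref{lem:VO} concludes the proof.
\end{proof}

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

\begin{proposition}\label{prop:O}
Let $\beta$ have {\rm(O)}.

{\rm(a)} If a rational $x\in(0,1)$ is a limit of purely periodic rationals, then it is such a limit from both sides. The same holds for rationals that are not purely periodic.

{\rm(b)} If {\rm(F)} fails, then $\gamma(\beta)=0$.

{\rm(c)} If {\rm(F)} holds, then $\gamma(\beta)$ is irrational.
\end{proposition}

\begin{proof}
(a) For $y\in\Z[\beta]$ we have $x+y\notin\Z[\beta]$. So if $x+y\in[0,1]$, the tile $\cR(\cdot)$ is defined and constant near $x+y$. In the first case Theorem IR and closedness give $-\Xi(x)\in\cR(x)$. In the second, Lemma \ref{lem:crit} gives $-\Xi(x+y)\in\cR(x+y)$ for some $y\ne0$, because only finitely many $y$ can occur. In either case, with $y=0$ in the first, (O) provides $x'$ arbitrarily close to $x$, on either side, with $-x'\one-\Xi(y)\in\Int\cR(x'+y)$. This condition is open, so $x'$ may be taken rational. We conclude by Theorem IR and Lemma \ref{lem:crit}.

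(b) The elements of $\Z[\beta]\cap[0,1)$ have finite $T$-orbits \cite{Sch}. So there is a purely periodic $y\in\Z[\beta]\cap(0,1)$, and $-\Xi(y)\in\cR(y)$. By (O), there are arbitrarily small rationals $x>0$ with $-\Xi(x+y)\in\Int\cR(y)=\Int\cR(x+y)$. They are not purely periodic, by Lemma \ref{lem:crit}.

(c) By Theorem A, $\gamma(\beta)>0$. By (a), $\gamma(\beta)$ is not a rational number in $(0,1)$. It remains to exclude the value $1$. The $T$-orbit of $u_0=\beta-\lfloor\beta\rfloor$ reaches $0$. Replace the first $0$ by $1$ and close the cycle. Read backwards, this gives a periodic sequence $(u_j)$ in $(0,1]$ for which the numbers $a_j=\beta u_{j+1}-u_j$ are non-negative integers. They form a past of every $v<u_0$, with sum $-\Xi(u_0)$. The tile $\cR(u_0-t)$ is constant for small $t>0$. So (O) gives a small rational $t>0$ with $-\Xi(u_0-t)\in\Int\cR(u_0-t)$. By Lemma \ref{lem:crit} with $y=u_0-1$, the rational $1-t$ is not purely periodic.
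\end{proof}

Part (a) also proves the statement on endpoints made in the introduction.

\begin{proof}[Proof of Theorem \ref{th1}]
Since $\gamma(\beta)>0$, the number $\beta$ is a Pisot unit without positive conjugates. Apply Propositions \ref{prop:cubic} and \ref{prop:O}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For $\beta\in\cP_d(n)$ put
$$
h_\beta=X^m+\frac{A_2}nX^{m-1}+\dots+\frac{A_{d-1}}n,\qquad\text{so that}\qquad -\frac fn=Xh_\beta+\frac{A_d-X^d}n .
$$
Since $\beta=n+O(1)$ and $g$ has bounded coefficients, $g=Xh_\beta+O(1/n)$. Hence $h_\beta$ lies within $o(1)$ of $\cE_m$.

Conversely, take a point of $n^{-1}\Z^m$ in a fixed compact subset of $\cE_m$, and a sign $A_d=\pm1$. For large $n$, Rouch\'e's theorem shows that the corresponding $f$ has $d-1$ roots in the open unit disc. Its last root exceeds $1$, and $f$ is irreducible because its constant term is nonzero. Therefore $\#\cP_d(n)\sim2\vol(\cE_m)n^m$, and the pairs $(h_\beta,A_d)$ become equidistributed in $\cE_m\times\{\pm1\}$.

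By Proposition \ref{prop:large}, every generic $\bar h$ is the centre of a ball $U\subset\cE_m$ with the following property: for large $n$, each $\beta\in\cP_d(n)$ with $h_\beta\in U$ has a positive conjugate or has (O). In both cases the dichotomy holds, by Proposition \ref{prop:O} and the remark after Theorem IR. By Lemma \ref{lem:generic}, finitely many such balls cover $\cE_m$ up to a set of arbitrarily small measure. Equidistribution completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Theorem \ref{th2}, we need only count the units with (F). The analogous count among all Pisot numbers was made in \cite{SRS4}. By \eqref{eq:uw}, (F) fails exactly when $0\le g(X)w<1$ has a nonzero periodic integer solution. If $A_d=-1$, there is a positive conjugate and (F) fails. So let $A_d=1$. We show that, near a generic $\bar h$, membership in $\cD_m^0$ is constant and, for large $n$, decides (F). The limit then follows from equidistribution.

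Suppose first that $\bar h$ has a positive root. So do all nearby $h$, and (F) fails when $h_\beta$ is near $\bar h$. Let $x>0$ be a root of $h$, and let $w$ be an integer sequence with $0\le h(X)w<1$, built towards decreasing indices. Then $\omega=(h/(X-x))(X)w$ satisfies $\omega_{j-1}\ge x\omega_j$. If we start with $\omega_j>0$, the bounded sequence $w$ never becomes identically zero, so it ends in a nonzero cycle. Thus $h\notin\cD^0_m$.

Otherwise $\bar h_0>0$. Let $H=X^{m+1}+\dots+H_1X+H_0$ be close to $X\bar h$, with $H_0\ge0$. The periodic integer solutions of $0\le H(X)w<1$ are uniformly bounded. A nonzero solution cannot contain $m$ consecutive zeros. Indeed, suppose that $w_{j-m}=\dots=w_{j-1}=0\ne w_j$. Then $H_1w_j+H_0w_{j+1}\ge0$ forces $w_j>0$. Next $0\le w_{j-m-1}+H_0w_j<1$ forces $w_{j-m-1}=0$, and all terms of smaller index vanish too, contradicting periodicity. For a bounded integer sequence without $m$ consecutive zeros, $(X\bar h(X)w)_j$ takes finitely many values, all irrational. So the solutions are the same for all such $H$. It remains to compare $H=g$ with $H=Xh$ for $h$ near $\bar h$.

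Finally, the limit is positive because (F) holds whenever $A_1\ge A_2\ge\dots\ge A_d=1$ \cite{FS}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFSS} B. Adamczewski, Ch. Frougny, A. Siegel, W. Steiner, Rational numbers with purely periodic $\beta$-expansion, \emph{Bull. Lond. Math. Soc.} 42 (2010), 538--552. Numbering as in arXiv:0907.0206.
\bibitem{Ak98} S. Akiyama, Pisot numbers and greedy algorithm, in \emph{Number Theory (Eger, 1996)}, de Gruyter, 1998, 9--21.
\bibitem{Ak00} S. Akiyama, Cubic Pisot units with finite beta expansions, in \emph{Algebraic Number Theory and Diophantine Analysis (Graz, 1998)}, de Gruyter, 2000, 11--26.
\bibitem{SRS1} S. Akiyama, T. Borb\'ely, H. Brunotte, A. Peth\H{o}, J. M. Thuswaldner, Generalized radix representations and dynamical systems I, \emph{Acta Math. Hungar.} 108 (2005), 207--238.
\bibitem{SRS4} S. Akiyama, H. Brunotte, A. Peth\H{o}, J. M. Thuswaldner, Generalized radix representations and dynamical systems IV, \emph{Indag. Math.} 19 (2008), 333--348.
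\bibitem{Ba} M. Barge, The Pisot conjecture for $\beta$-substitutions, \emph{Ergodic Theory Dynam. Systems} 38 (2018), 444--472.
\bibitem{BD} C. Bonatti, L. J. D\'iaz, Persistent nonhyperbolic transitive diffeomorphisms, \emph{Ann. of Math.} 143 (1996), 357--396.
\bibitem{CCW} A. Carbery, M. Christ, J. Wright, Multidimensional van der Corput and sublevel set estimates, \emph{J. Amer. Math. Soc.} 12 (1999), 981--1015.
\bibitem{Dr} V. Drobot, On sums of powers of a number, \emph{Amer. Math. Monthly} 80 (1973), 42--44.
\bibitem{FS} Ch. Frougny, B. Solomyak, Finite beta-expansions, \emph{Ergodic Theory Dynam. Systems} 12 (1992), 713--723.
\bibitem{HI} M. Hama, T. Imahashi, Periodic $\beta$-expansions for certain classes of Pisot numbers, \emph{Comment. Math. Univ. St. Paul.} 46 (1997), 103--116.
\bibitem{HaSi} K. G. Hare, N. Sidorov, On a family of self-affine sets: topology, uniqueness, simultaneous expansions, \emph{Ergodic Theory Dynam. Systems} 37 (2017), 193--227.
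\bibitem{HeSt} T. Hejda, W. Steiner, Beta-expansions of rational numbers in quadratic Pisot bases, \emph{Acta Arith.} 183 (2018), 35--51.
\bibitem{IR} S. Ito, H. Rao, Purely periodic $\beta$-expansions with Pisot unit base, \emph{Proc. Amer. Math. Soc.} 133 (2005), 953--964.
\bibitem{MS} M. Minervino, W. Steiner, Tilings for Pisot beta numeration, \emph{Indag. Math.} 25 (2014), 745--773. Numbering as in arXiv:1310.1277.
\bibitem{Sch} K. Schmidt, On periodic expansions of Pisot numbers and Salem numbers, \emph{Bull. Lond. Math. Soc.} 12 (1980), 269--278.
\bibitem{Wa} H. E. Warren, Lower bounds for approximation by nonlinear manifolds, \emph{Trans. Amer. Math. Soc.} 133 (1968), 167--178.
\end{thebibliography}

\end{document}
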